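# A short proof that maximum-entropy inference is continuous exactly where the inverse numerical range map is strongly continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis proved that the maximum-entropy inference map for two observables is continuous at a point if and only if the inverse numerical range map is strongly continuous there. We give a short proof from textbook linear algebra. The harder direction reduces to one inequality, $m\ge t+(1-t)m$ with $t>0$. The proof needs no stability theory of convex sets, no results on numerical ranges, and no case analysis of boundary points. The same argument shows that, for any number of observables, the continuity of the inference does not depend on the prior state. Weis's paper left this open.

## 1. The theorem and its earlier proofs

Let $D$ be the compact convex set of *states*, that is, positive semidefinite complex $d\times d$ matrices of trace one. Fix a complex $d\times d$ matrix $A$ and put
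$$
E(\sigma)=\operatorname{tr}(\sigma A),\qquad L=E(D),\qquad F(\beta)=\{\sigma\in D: E(\sigma)=\beta\}\quad(\beta\in L).
$$
The von Neumann entropy $S(\sigma)=-\operatorname{tr}(\sigma\log\sigma)$ is continuous and strictly concave on $D$. It therefore has a unique maximizer $\rho_\beta$ on each fiber $F(\beta)$. The map $\beta\mapsto\rho_\beta$ is the *maximum-entropy inference*.

The *numerical range map* is
$$
f(x)=x^*Ax=E(xx^*),\qquad x\in\mathbb C^d,\ |x|=1 .
$$
Its image, the numerical range of $A$, equals $L$. This classical fact also follows from Lemma 1 below. The map $f$ is *open at* $x$ if it sends every neighborhood of $x$ in the unit sphere to a neighborhood of $f(x)$ in $L$. The inverse $f^{-1}$ is *strongly continuous at* $\alpha\in L$ if $f$ is open at every point of $f^{-1}(\alpha)$.

**Theorem A** (Weis [11, Theorem 1.1]). *For every $A$ and every $\alpha\in L$, the map $\beta\mapsto\rho_\beta$ is continuous at $\alpha$ if and only if $f^{-1}$ is strongly continuous at $\alpha$.*

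### Earlier proofs

The proof in [11] combines the following ingredients:

- results of [10] on the openness of $E$ and on the position of $\rho_\alpha$ in its fiber;
- the stability of planar convex bodies, from Papadopoulou [6];
- the strong stability of $D$, due to Shirokov [8];
- a theorem of Corey, Johnson, Kirk, Lins and Spitkovsky [3], by which the image under $f$ of a neighborhood of $x$ contains a copy of $L$ scaled about $f(x)$;
- the convexity of the images of spherical caps under $f$, due to Leake, Lins and Spitkovsky [5];
- a case analysis of the boundary of $L$ near $\alpha$.

Spitkovsky and Weis [9] later characterized the discontinuities of $\beta\mapsto\rho_\beta$ directly in terms of eigenvalue crossings. Together with the corresponding criterion for $f^{-1}$ in [5], this offers a second route to Theorem A. That route uses analytic perturbation theory, a classification of the boundary points of $L$, and the reverse Gauss map. I know of no other proof.

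### What is new

The proof below uses none of these results. Apart from the properties of $S$ stated above, it uses three textbook facts:

1. A compact convex set in finite dimensions is the convex hull of its extreme points (Minkowski).
2. If $X\preceq Y$ are Hermitian, then their decreasingly ordered eigenvalues satisfy $\lambda_j(X)\le\lambda_j(Y)$ (Weyl).
3. The square root is continuous on positive semidefinite matrices.

The new step is inequality (4), which bounds a certain lower limit in terms of itself. It replaces all the planar geometry and treats every point of $L$ alike. Section 3 uses the same step to obtain a result for any number of observables.

The remaining ingredients are known, and are proved here in full. Lemma 1 is the rank-reduction argument of Barvinok [1] and Pataki [7]; for states under two constraints, see also Weis and Shirokov [12]. Lemma 2 is a form of [10, Lemma 5.8]. The compactness argument in the first half of the proof is that of Berge's maximum theorem [2]. Splitting a pure state off $\rho_\alpha$ is also the starting point of the harder direction in [11]. Decomposing a state by means of its square root is a standard device in quantum information theory (compare [4, 8]).

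## 2. Proof of Theorem A

In all limits, including lower and upper limits, $\beta\to\alpha$ means that $\beta$ tends to $\alpha$ within $L$, with $\beta=\alpha$ allowed.

**Lemma 1.** *Every state in $F(\beta)$ is a convex combination of states $yy^*$ with $y\in f^{-1}(\beta)$.*

*Proof.* By Minkowski's theorem it suffices to show that every extreme point $\sigma$ of $F(\beta)$ has rank one. Suppose that $R=\operatorname{ran}\sigma$ has dimension at least two. The Hermitian matrices with range in $R$ then form a real vector space of dimension at least four. This space contains some $H\neq0$ satisfying $\operatorname{tr}H=0$ and $\operatorname{tr}(HA)=0$, since these are three real linear equations. As $\sigma$ is positive definite on $R$, we have $\sigma\pm\varepsilon H\in F(\beta)$ for small $\varepsilon>0$. So $\sigma$ is not extreme. $\square$

**Lemma 2.** *If $\sigma\in F(\alpha)$, then $\operatorname{ran}\sigma\subseteq\operatorname{ran}\rho_\alpha$.*

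*Proof.* Write $\rho=\rho_\alpha$ and $r=\operatorname{rank}\rho$. If the inclusion fails, then $\rho+\sigma$ has rank greater than $r$, so $c=\lambda_{r+1}(\rho+\sigma)>0$. For $0<s\le\frac12$, the state $\omega=(1-s)\rho+s\sigma$ lies in $F(\alpha)$ and satisfies
$$
\rho-sI\preceq\omega\preceq\rho+sI,\qquad \omega\succeq s(\rho+\sigma).
$$
Hence $|\lambda_j(\omega)-\lambda_j(\rho)|\le s$ for all $j$, and $cs\le\lambda_{r+1}(\omega)\le s$. The function $-\lambda\log\lambda$ is differentiable for $\lambda>0$ and nonnegative on $[0,1]$. Summing it over the eigenvalues gives
$$
S(\omega)\ge S(\rho)-O(s)+cs\log(1/s).
$$
For small $s$ this exceeds $S(\rho)$, a contradiction. $\square$

For a unit vector $x$ and $\beta\in L$, define
$$
g_x(\beta)=\max_{y\in f^{-1}(\beta)}|x^*y|^2=\max_{\sigma\in F(\beta)}x^*\sigma x\ \in[0,1]. \tag{1}
$$
The two maxima agree by Lemma 1. Since $f^{-1}(\beta)$ is invariant under multiplication by scalars of modulus one,
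$$
\operatorname{dist}\bigl(x,f^{-1}(\beta)\bigr)^2=2-2\sqrt{g_x(\beta)}.
$$
Thus, for $x\in f^{-1}(\alpha)$, the definition of openness reads
$$
f\text{ is open at }x
\iff \lim_{\beta\to\alpha}\operatorname{dist}\bigl(x,f^{-1}(\beta)\bigr)=0
\iff \lim_{\beta\to\alpha}g_x(\beta)=1. \tag{2}
$$

### Strong continuity implies continuity

Assume that $f^{-1}$ is strongly continuous at $\alpha$. By Lemma 1, write $\rho_\alpha=\sum_i p_i\,x_ix_i^*$ as a finite convex combination with $x_i\in f^{-1}(\alpha)$. Let $x_i(\beta)$ be a point of $f^{-1}(\beta)$ nearest to $x_i$. The state
$$
\sigma_\beta=\sum_i p_i\,x_i(\beta)x_i(\beta)^*
$$
lies in $F(\beta)$, and by (2) it tends to $\rho_\alpha$ as $\beta\to\alpha$.

Suppose that $\beta_n\to\alpha$ and $\rho_{\beta_n}\to\omega$. Then $\omega\in F(\alpha)$ and
$$
S(\omega)=\lim_n S(\rho_{\beta_n})\ge\lim_n S(\sigma_{\beta_n})=S(\rho_\alpha).
$$
Uniqueness of the maximizer gives $\omega=\rho_\alpha$. Since $D$ is compact, $\rho_\beta\to\rho_\alpha$ as $\beta\to\alpha$.

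### Continuity implies strong continuity

Assume that $\rho_\beta\to\rho_\alpha$ as $\beta\to\alpha$. Fix $x\in f^{-1}(\alpha)$ and put
$$
m=\liminf_{\beta\to\alpha}g_x(\beta)\in[0,1].
$$
By (2) we must show that $m=1$.

*Split off a piece close to a multiple of $xx^*$.* Lemma 2, applied to $xx^*$, gives $x\in\operatorname{ran}\rho_\alpha=\operatorname{ran}\rho_\alpha^{1/2}$. After scaling a preimage, we get a vector $v$ with $|v|<1$ and a number $t>0$ such that $\rho_\alpha^{1/2}v=\sqrt t\,x$. Put
$$
u_\beta=\rho_\beta^{1/2}v,\qquad t_\beta=|u_\beta|^2\le|v|^2<1 .
$$
The matrix $\rho_\beta-u_\beta u_\beta^*=\rho_\beta^{1/2}(I-vv^*)\rho_\beta^{1/2}$ is positive semidefinite and has trace $1-t_\beta$. Therefore
$$
\rho_\beta=u_\beta u_\beta^*+(1-t_\beta)\tau_\beta \tag{3}
$$
for some $\tau_\beta\in D$. As $\beta\to\alpha$, continuity of the square root gives $u_\beta\to\sqrt t\,x$ and $t_\beta\to t<1$. Consequently
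$$
\gamma_\beta:=E(\tau_\beta)=\frac{\beta-u_\beta^*Au_\beta}{1-t_\beta}\ \longrightarrow\ \frac{\alpha-t\alpha}{1-t}=\alpha .
$$

*Replace the remainder.* In (3), replace $\tau_\beta$ by a state of $F(\gamma_\beta)$ that attains the maximum $g_x(\gamma_\beta)$ in (1). The resulting state still lies in $F(\beta)$, so (1) gives
$$
g_x(\beta)\ \ge\ |x^*u_\beta|^2+(1-t_\beta)\,g_x(\gamma_\beta). \tag{4}
$$
Since $\gamma_\beta\to\alpha$, we have $\liminf_{\beta\to\alpha} g_x(\gamma_\beta)\ge m$. Taking lower limits in (4) yields
$$
m\ge t+(1-t)m .
$$
As $t>0$, this forces $m=1$. Theorem A is proved. $\blacksquare$

## 3. A by-product: any number of observables

This section is not needed for Theorem A. In Section 2, the restriction to two observables (the real and imaginary parts of $A$) entered only through Lemma 1. We now drop it.

Let $A_1,\dots,A_k$ be Hermitian $d\times d$ matrices and put
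$$
E(\sigma)=\bigl(\operatorname{tr}(\sigma A_1),\dots,\operatorname{tr}(\sigma A_k)\bigr).
$$
Define $L$ and $F(\beta)$ as before, and measure distances between matrices in the operator norm. The map $E:D\to L$ is open at $\sigma\in F(\alpha)$ exactly when $\operatorname{dist}(\sigma,F(\beta))\to0$ as $\beta\to\alpha$.

**Theorem B.** *Let $\phi:D\to\mathbb R$ be continuous, with a unique maximizer $\psi_\beta$ on each fiber $F(\beta)$. Let $\alpha\in L$, and suppose that*
$$
\operatorname{ran}\sigma\subseteq\operatorname{ran}\psi_\alpha\qquad\text{for all }\sigma\in F(\alpha). \tag{5}
$$
*Then $\beta\mapsto\psi_\beta$ is continuous at $\alpha$ if and only if $E:D\to L$ is open at every point of $F(\alpha)$.*

*Proof.* If $E$ is open at $\psi_\alpha$, there are states $\sigma_\beta\in F(\beta)$ tending to $\psi_\alpha$. The compactness argument of Section 2, with $\phi$ in place of $S$, gives $\psi_\beta\to\psi_\alpha$.

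Conversely, assume that $\psi_\beta\to\psi_\alpha$. Fix $\sigma\in F(\alpha)$ and put
$$
\delta(\beta)=\operatorname{dist}(\sigma,F(\beta)),\qquad M=\limsup_{\beta\to\alpha}\delta(\beta)<\infty .
$$
By (5) there are a matrix $V$ with $\|V\|<1$ and a number $t>0$ such that $\psi_\alpha^{1/2}V=\sqrt t\,\sigma^{1/2}$. Put
$$
P_\beta=\psi_\beta^{1/2}VV^*\psi_\beta^{1/2},\qquad t_\beta=\operatorname{tr}P_\beta\le\|V\|^2<1 .
$$
Since $0\preceq P_\beta\preceq\psi_\beta$, we can write $\psi_\beta=P_\beta+(1-t_\beta)\tau_\beta$ with $\tau_\beta\in D$. As $\beta\to\alpha$, we have $P_\beta\to t\sigma$ and $t_\beta\to t<1$. Hence $\gamma_\beta:=E(\tau_\beta)\to\alpha$.

Replace $\tau_\beta$ by a point of $F(\gamma_\beta)$ nearest to $\sigma$. The resulting state lies in $F(\beta)$, so
$$
\delta(\beta)\le\|P_\beta-t_\beta\sigma\|+(1-t_\beta)\,\delta(\gamma_\beta).
$$
Taking upper limits gives $M\le(1-t)M$. Thus $M=0$, and $E$ is open at $\sigma$. $\square$

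Condition (5) holds whenever $\psi_\alpha$ lies in the relative interior of $F(\alpha)$. Indeed, for each $\sigma\in F(\alpha)$ one can then write $\psi_\alpha=s\sigma+(1-s)\tau$ with $0<s<1$ and $\tau\in F(\alpha)$. The openness condition in Theorem B does not involve $\phi$. So all inference maps $\beta\mapsto\psi_\beta$ that take values in the relative interiors of the fibers have the same points of continuity. This is proved in [11] for two observables, and is stated in the introduction of [11] as an open problem for more than two.

**Corollary.** *For a positive definite prior state $\pi$, let $\Psi_\pi(\beta)$ minimize the relative entropy $\operatorname{tr}\sigma(\log\sigma-\log\pi)$ over $\sigma\in F(\beta)$. For any number of observables, the set of discontinuities of $\Psi_\pi$ does not depend on $\pi$.*

*Proof.* Take $\phi(\sigma)=S(\sigma)+\operatorname{tr}(\sigma\log\pi)$, which is continuous and strictly concave. The proof of Lemma 2 applies to $\phi$, because the added linear term changes only by $O(s)$. So (5) holds at every $\alpha$, and Theorem B applies. $\square$

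This answers, for the full matrix algebra, the question in [10, Remark 5.9]. The case of two observables is [11, Theorem 7.1]. I know of no earlier proof of the general case.

## References

[1] A. I. Barvinok, *Problems of distance geometry and convex properties of quadratic maps*, Discrete Comput. Geom. 13 (1995), 189–202.

[2] C. Berge, *Topological Spaces*, Oliver and Boyd, 1963.

[3] D. Corey, C. R. Johnson, R. Kirk, B. Lins, I. Spitkovsky, *Continuity properties of vectors realizing points in the classical field of values*, Linear Multilinear Algebra 61 (2013), 1329–1338.

[4] L. P. Hughston, R. Jozsa, W. K. Wootters, *A complete classification of quantum ensembles having a given density matrix*, Phys. Lett. A 183 (1993), 14–18.

[5] T. Leake, B. Lins, I. M. Spitkovsky, *Inverse continuity on the boundary of the numerical range*, Linear Multilinear Algebra 62 (2014), 1335–1345.

[6] S. Papadopoulou, *On the geometry of stable compact convex sets*, Math. Ann. 229 (1977), 193–200.

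[7] G. Pataki, *On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues*, Math. Oper. Res. 23 (1998), 339–358.

[8] M. E. Shirokov, *Continuity of the von Neumann entropy*, Comm. Math. Phys. 296 (2010), 625–654.

[9] I. M. Spitkovsky, S. Weis, *Signatures of quantum phase transitions from the boundary of the numerical range*, J. Math. Phys. 59 (2018), 121901; arXiv:1703.00201.

[10] S. Weis, *Continuity of the maximum-entropy inference*, Comm. Math. Phys. 330 (2014), 1263–1292; arXiv:1202.3116.

[11] S. Weis, *Maximum-entropy inference and inverse continuity of the numerical range*, Rep. Math. Phys. 77 (2016), 251–263; arXiv:1502.03970.

[12] S. Weis, M. Shirokov, *The face generated by a point, generalized affine constraints, and quantum theory*, J. Convex Anal. 28 (2021); arXiv:2003.14302.
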